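\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{{\bf Nonuniqueness of nodal bound states of double-power nonlinear Schr\"odinger equations in every dimension $N\ge3$:}\\ the whole space case and the ball case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider the equation
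\[
-\Delta u+\la u=|u|^{p-1}u+|u|^{q-1}u\quad\text{in }\R^N,\qquad \la>0,\quad 1<q<p<\tfrac{N+2}{N-2}.
\]
Song and Zou proved that its positive solution is unique when $N\ge5$. For a single power, Tang proved the conjecture of Berestycki and Lions that a radial bound state is determined, up to sign, by its number of nodes. We show that for two focusing powers this property fails in \emph{every} dimension $N\ge3$, and that the number of bound states with equally many nodes has no upper bound. Let $q>\max\{1,\frac4{N-2}\}$ lie outside a discrete set, and let $M$ be arbitrary. If $p$ is close to the Sobolev exponent, then for every large $k$ there is an interval of frequencies with at least $M$ radial bound states having exactly $k$ nodes, although the positive solution is unique. A parallel result holds in balls. The number of zeros of a radial solution is governed by an adiabatic invariant. We prove that this invariant oscillates along towers of bubbles, by a quasi-analytic continuation in the exponent $q$.

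\medskip
\noindent{\bf Keywords:} Nonuniqueness; Nodal bound states; Double-power nonlinearity; Adiabatic invariant; Bubble towers; Quasi-analytic functions

\smallskip
\noindent{\bf Mathematics Subject Classification:} 35A02, 35J61, 35B33, 34C10, 26E10
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{secintro}

This paper concerns the sign-changing radial solutions of
\begin{equation}\label{dp}
-\Delta u+\la u=|u|^{p-1}u+|u|^{q-1}u\quad\text{in }\R^N,
\end{equation}
where $N\ge3$, $\la>0$ and
\[
1<q<p\le p_*:=\frac{N+2}{N-2}.
\]
They are the profiles of the excited standing waves of the Schr\"odinger equation with two focusing terms. By a \emph{$k$-node bound state} we mean a radial classical solution $u=u(r)$ with $u(0)>0$ and $u(\infty)=0$ that has exactly $k$ zeros in $(0,\infty)$. Such a solution decays exponentially and belongs to $H^1(\R^N)$.

Berestycki and Lions \cite{BL} constructed infinitely many radial solutions of general subcritical equations $-\Delta u=f(u)$. They conjectured that, for suitable $f$, there is exactly one $k$-node bound state for each $k\ge0$. Existence was proved in \cite{JK,MTW}. For $f(u)=|u|^{p-1}u-u$, uniqueness is due to Kwong \cite{Kwong} when $k=0$. After the partial results \cite{AWY,CLS}, Tang \cite{Tang} settled all $k\ge1$. His theorem has been extended to a focusing power with a lower defocusing power \cite{CW}, and to general classes of nonlinearities \cite{YZ}. These extensions lie within the condition of Serrin and Tang \cite{ST} that $uf'(u)/f(u)$ be nonincreasing where $u$ and $f(u)$ are positive. The nonlinearity in \eqref{dp} violates this condition.

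For \eqref{dp}, the case $k=0$ is by now well understood. D\'avila, del Pino and Guerra \cite{DPG} found three positive solutions when $N=3$, $q<3$, $\la$ is small and $p$ is close to $5$. Song and Zou \cite{SZ} proved that, for $p<p_*$, the positive solution is unique at every frequency if $N\ge5$ or if $p-q\le1$. In \cite{SZ2} they characterized the uniqueness region in dimension three. These results suggest that nonuniqueness belongs to low dimensions and to widely separated exponents. Together with Tang's theorem, they lead to the following question.

\begin{itemize}
\item[(\textbf{Q})] If $N$ is large, or if $p-q$ is small, does \eqref{dp} have only one $k$-node bound state for every $k\ge0$ and every $\la>0$?
\end{itemize}

We show that the answer is negative in every dimension, and for exponents that are arbitrarily close to each other. Set
\[
q_*:=p_*-1=\frac4{N-2},\qquad \kappa:=\frac{N+2-(N-2)q}{2(N-1)(q-1)}>0 .
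\]

\begin{theorem}[Nonuniqueness: the whole space case]\label{thmmain}
For every $N\ge3$ there is a set $\cE_N\subset(q_*,p_*)$, which is finite (possibly empty) or a sequence converging to $p_*$, with the following property. Let $q\in(1,p_*)$ and the integer $M\ge2$ satisfy one of the assumptions
\begin{itemize}
\item[(1)] $q>q_*$, $q\notin\cE_N$, and $M$ is arbitrary;
\item[(2)] $q_*/2<q\le q_*$, and $M=2$.
\end{itemize}
Then there are $0<K_1<K_2$, depending only on $N$ and $q$, and $p_0=p_0(N,q,M)\in(q,p_*)$ such that the following holds. For every $p\in(p_0,p_*]$, every sufficiently small $\la>0$ and every integer $k$ with
\[
K_1\la^{-\kappa}\le k\le K_2\la^{-\kappa},
\]
equation \eqref{dp} has at least $M$ distinct $k$-node bound states.
\end{theorem}

\begin{remark}
Every large $k$ occurs in Theorem \ref{thmmain}, for a whole interval of frequencies. In case (1) we have $p-q<1$, so for $p<p_*$ the same equation has a unique positive solution by \cite[Theorem 1.1]{SZ}. If $N\ge6$, case (1) contains every $q\in(1,p_*)\setminus\cE_N$. Apart from $\cE_N$, cases (1) and (2) miss only $N=3$, $q\le2$, where \cite{DPG} gives nonuniqueness with $k=0$. We expect that $\cE_N$ is empty, but we have not proved it. We make no claim when $p$ is far from $p_*$.
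\end{remark}

The proof has two independent parts. Let $u(\cdot;\alpha)$ be the radial solution of \eqref{dp} with $u(0)=\alpha>0$, and let $Z(\alpha,\la)$ be its number of zeros. When $\la=0$, this solution has infinitely many zeros $r_1(\alpha)<r_2(\alpha)<\cdots$, and we will show that
\begin{equation}\label{defJ}
J_{p,q}(\alpha):=\lim_{j\to\infty}r_j^{N-1}\,|u'(r_j;\alpha)|^{\frac{q+3}{q+1}}
\end{equation}
exists and is positive. The first part says that this number counts the zeros at small frequencies.

\begin{theorem}[Number of zeros]\label{thmcount}
Let $1<q<p\le p_*$. There is $K_0=K_0(N,q)\in(0,\infty)$ such that, for every $\alpha>0$,
\[
\lim_{\la\to0^+}\la^\kappa Z(\alpha,\la)=K_0\,J_{p,q}(\alpha)^{\frac1{N-1}}.
\]
\end{theorem}

For a single subcritical power, scaling shows that the corresponding limit is a constant times a positive power of $\alpha$. The second part says that a critical term destroys this monotonicity.

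\begin{theorem}[Oscillation]\label{thmosc}
Let $N\ge3$ and $p=p_*$.
\begin{itemize}
\item[(1)] Let $\cE_N$ be the set of $q\in(q_*,p_*)$ for which
\[
\liminf_{\alpha\to\infty}J_{p_*,q}(\alpha)=\limsup_{\alpha\to\infty}J_{p_*,q}(\alpha).
\]
Then $\cE_N$ has no accumulation point in $[q_*,p_*)$.
\item[(2)] If $q>1$ and $q_*/2<q\le q_*$, there are $\alpha_1<\alpha_2<\alpha_3$ with
\[
J_{p_*,q}(\alpha_2)>\max\{J_{p_*,q}(\alpha_1),J_{p_*,q}(\alpha_3)\}.
\]
\end{itemize}
\end{theorem}

Part (1) is the main difficulty. For $q>q_*$ and large $\alpha$, the solution is a tower of bubbles with alternating signs, whose number tends to infinity with $\alpha$. We must show that $J$ is not constant on the limiting family of infinite towers. For a given $q$ there is no small parameter with which to compute it, so we vary $q$ instead. The towers with $n$ bubbles are holomorphic in $q$ on a strip of width of order $1/n$. These strips shrink to the real axis, but the towers converge at a doubly exponential rate. This puts their limit in Denjoy's quasi-analytic class, where unique continuation still holds. It then suffices to prove nonconstancy as $q\downarrow q_*$, where the inner bubbles lose their influence. For $N\ge7$ this endpoint is sublinear, so we must also study $0<q\le1$.

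The same invariant controls the Dirichlet problem
\begin{equation}\label{ball}
-\Delta u=|u|^{p-1}u+|u|^{q-1}u\quad\text{in }B_R,\qquad u=0\quad\text{on }\partial B_R .
\end{equation}
For $p=p_*$ this is, after scaling, the Brezis--Nirenberg problem with a superlinear perturbation.

\begin{theorem}[Nonuniqueness: the ball case]\label{thmball}
Let $N,q,M,p_0$ be as in Theorem \ref{thmmain}. There are $0<K_3<K_4$, depending only on $N$ and $q$, such that for every $p\in(p_0,p_*]$, every sufficiently large $k$ and every $R$ with
\[
K_3k^{1+\frac1{2\kappa}}\le R\le K_4k^{1+\frac1{2\kappa}},
\]
problem \eqref{ball} has at least $M$ radial solutions with $u(0)>0$ and exactly $k$ zeros in $(0,R)$.
\end{theorem}

Section \ref{secpre} contains the elementary facts on radial solutions that we need. In Section \ref{secinv} we construct the invariant, prove that it is analytic in all the data, and prove Theorem \ref{thmcount}. Section \ref{secbubble} describes one bubble, with estimates that allow complex parameters. In Section \ref{sectower} we assemble towers and prove Theorem \ref{thmosc}. Theorems \ref{thmmain} and \ref{thmball} are proved in Sections \ref{secwhole} and \ref{secball}.

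We end with some related work and the sources of our tools. Several bound states with the same number of nodes were known for specially constructed nonlinearities; see \cite{CGH} and the introduction of \cite{YZ}, which also reports such an example with a unique positive solution. Large nodal radial solutions at or near the critical exponent, and the Emden--Fowler description of their bubbles, were studied in \cite{ABP,CdP,Jones}. Our shooting lemma follows \cite{MTW}, and the dissipation estimate behind it is also used in \cite[Section 3]{CW}. Adiabatic invariance of the action is a classical principle \cite[\S52]{Arnold}, and the relation between consecutive zeros in Section \ref{secbubble} is a version of the separatrix map of Hamiltonian dynamics. The idea that rapid analytic approximation forces unique continuation goes back to S.~Bernstein. Beyond standard ODE theory and complex analysis, the only result used without proof in Sections \ref{secpre}--\ref{secball} is the Denjoy--Carleman theorem.

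\section{Preliminaries}\label{secpre}

Throughout, $c$ and $C$ denote positive constants that may change from line to line. Radial solutions satisfy
\begin{equation}\label{ode}
u''+\frac{N-1}ru'+f(u)=0,\qquad f(u)=|u|^{p-1}u+|u|^{q-1}u-\la u .
\end{equation}
With $F(u)=\int_0^uf$, the energy $\frac12u'^2+F(u)$ has derivative $-(N-1)u'^2/r$. The restriction of a solution to the interval between two consecutive zeros is called an \emph{arch}.

When $\la=0$ we allow all exponents $0<q<p\le p_*$. Although $f$ is not Lipschitz for $q<1$, a solution has a unique continuation through a simple zero, since $u$ can be used there as the independent variable.

\begin{lemma}\label{lemosc}
Let $\la=0$ and $0<q<p\le p_*$. Let $u$ start from $u(0)=\alpha>0$, or from a simple zero at a positive radius. Then its subsequent zeros $r_j$ are simple and form an infinite sequence tending to $\infty$, and $r_j^Nu'(r_j)^2$ is increasing. The same holds if the term $|u|^{p-1}u$ is omitted.
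\end{lemma}

\begin{proof}
The Pohozaev function $\mathcal P=r^N(u'^2+2F(u))+(N-2)r^{N-1}uu'$ satisfies
\[
\mathcal P'=r^{N-1}\big(2NF(u)-(N-2)uf(u)\big)>0\quad\text{where }u\ne0 .
\]
Hence $\mathcal P$ is positive and increasing, and there is no double zero. Since the energy decreases, $u$ is global and bounded.

Suppose that $u$ has a fixed sign, say $u>0$, for large $r$. The flux $r^{N-1}u'$ is then decreasing. It becomes negative, since otherwise $f(u)\ge c$ and the flux would tend to $-\infty$. The function $ru'+(N-2)u=r^{3-N}(r^{N-2}u)'$ is also decreasing, and it stays nonnegative because $u>0$. Thus $\mathcal P\le2r^NF(u)$ for large $r$. Integrating the equation over $(r/2,r)$ gives
\[
(N-2)u\ge-ru'\ge cr^2u^q .
\]
This is impossible if $q\le1$. If $q>1$, it yields $\mathcal P\le Cr^{N-2(q+1)/(q-1)}\to0$, again a contradiction.
\end{proof}

For $\la>0$ and $q>1$, put $u(r)=\la^{1/(q-1)}v(\sqrt\la\,r)$. Then
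\begin{equation}\label{eqv}
v''+\frac{N-1}rv'+g(v)=0,\qquad g(v)=|v|^{q-1}v+\nu|v|^{p-1}v-v,\qquad\nu=\la^{\frac{p-q}{q-1}}.
\end{equation}
Write $G(v)=\int_0^vg$ and $E=\frac12v'^2+G(v)$. Each of $g$ and $G$ has exactly one positive zero. We fix a level $s_1$ strictly between these zeros, so that
\begin{equation}\label{s1}
G<0\quad\text{on }(0,s_1],\qquad g\ge c\quad\text{on }[s_1,\infty).
\end{equation}
Where $E>0$, every critical point of $v$ has $|v|>s_1$ and is a strict local maximum of $|v|$.

\begin{lemma}\label{lemfar}
There are $R_0,c,C>0$, locally uniform in $\nu\ge0$, such that the following holds. If $\rho<\rho_+$ are consecutive zeros of a nontrivial solution of \eqref{eqv}, with $\rho\ge R_0$ and $E(\rho)\le1$, then
\begin{equation}\label{far}
E(\rho)-E(\rho_+)\ge\frac c\rho,\qquad \rho_+-\rho\le\frac C{\sqrt{E(\rho_+)}} .
\end{equation}
\end{lemma}

\begin{proof}
The same $s_1$ works for nearby values of $\nu$. We may assume that $v>0$ on the arch. There $0<E(\rho_+)\le E\le1$, so $|v'|\le C$ and $v$ has a single critical point. Where $v\le s_1$, we have $|v'|\ge\sqrt{2E(\rho_+)}$. Where $v\ge s_1$, we have $v''\le-c$ if $R_0$ is large. This proves the second inequality.

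Let $\rho'<\rho''$ be the points of the ascending part at which $v=s_1/2$ and $v=s_1$. Between them $v'\ge\sqrt{-2G(v)}\ge c$. Hence $\rho''-\rho'\le C$ and
\[
E(\rho')>E(\rho')-E(\rho'')\ge c/\rho' .
\]
It follows that $v'\ge c/\sqrt{\rho'}$ on $[\rho,\rho']$, so $\rho'-\rho\le C\sqrt{\rho'}$. For large $R_0$ this gives $\rho'\le2\rho$, and the first inequality follows.
\end{proof}

\begin{lemma}\label{lemshoot}
Let $\la>0$ and $q>1$. If $Z(\alpha,\la)\le k<Z(\alpha',\la)$, then there is a $k$-node bound state whose height $u(0)$ lies in the closed interval between $\alpha$ and $\alpha'$ and differs from $\alpha'$.
\end{lemma}

\begin{proof}
We use the variables of \eqref{eqv}. Zeros are simple, so the set of heights with more than $k$ zeros is open. Take a relative boundary point of this set in the given interval. The corresponding solution $v$ has $j\le k$ zeros, and it is a limit in $C^1_{loc}$ of solutions $v_n$ with at least $k+1$ zeros.

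If the energy of $v$ were negative somewhere, then $v_n$ would have exactly $j$ zeros for large $n$. Since $v$ is nontrivial, it follows that $E>0$ everywhere. By the observation after \eqref{s1}, $v$ is eventually monotone. Its limit $s$ satisfies $g(s)=0$ and $G(s)\ge0$. Hence $s=0$, $E(\infty)=0$, and $v$ is a bound state.

Suppose that $j<k$. Choose $R'$ beyond the zeros of $v$ with $|v|<s_1$, $vv'<0$ and $E<1$ at $R'$. The $(j+1)$-th zero $z_n$ of $v_n$ tends to $\infty$ and is followed by another zero. By Lemma \ref{lemfar}, the energy of $v_n$ at $z_n$ is at least $c/z_n$. On $[R',z_n]$, therefore, $|v_n|$ decreases from a value below $s_1$ with speed at least $c/\sqrt{z_n}$. This gives $z_n-R'\le C\sqrt{z_n}$, a contradiction.
\end{proof}

\section{An adiabatic invariant and the number of zeros}\label{secinv}

Let $r>0$ be a simple zero of a solution of \eqref{ode}, and set
\begin{equation}\label{param}
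\sigma=|u'(r)|,\qquad L=\sigma^{\frac{1-q}{q+1}},\qquad\delta=\frac Lr,\qquad b=\sigma^{\frac{2(p-q)}{q+1}},\qquad\ell=\la L^2 .
\end{equation}
Up to the next zero, write $|u(r+Lx)|=\sigma LV(x)$. Then
\begin{equation}\label{eqV}
V''+\frac{(N-1)\delta}{1+\delta x}V'+V^q+bV^p-\ell V=0,\qquad V(0)=0,\quad V'(0)=1 .
\end{equation}
If $V$ has a first positive zero $X$, we put $\omega=-V'(X)$. The next zero of $u$ then has the data
\begin{equation}\label{step}
r_+=r(1+\delta X),\qquad\sigma_+=\sigma\omega .
\end{equation}

\begin{lemma}\label{lemanalytic}
The set of real $(\delta,b,\ell,p,q)$ with $p,q>0$ for which $X$ exists, $1+\delta X>0$ and $\omega>0$ is open. On this set $X$ and $\omega$ are real analytic.
\end{lemma}

\begin{proof}
Near either end of the arch, take $V\in[0,\ep]$ as the independent variable. With $Y=V'$,
\[
\frac{dx}{dV}=\frac1Y,\qquad\frac{dY}{dV}=-\frac{(N-1)\delta}{1+\delta x}-\frac{V^q+bV^p-\ell V}Y .
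\]
The right side is continuous up to $V=0$. It is holomorphic in $(x,Y)$ and in all the parameters as long as $Y\ne0$ and $\re p,\re q>0$. Thus the two passages between $V=0$ and $V=\ep$ are analytic. On the middle part $V$ is bounded away from zero, the equation is analytic, and the level $\ep$ is crossed transversally. We conclude by composing the three passages.
\end{proof}

The lemma applies at $\delta=0$ whenever $b\ge0$ and either $\ell=0$, or $\ell>0$ and $q>1$. For this undamped arch, let $X_0(b,\ell)$ be its length and put
\[
\cI(b,\ell)=\int_0^{X_0}V'^2\,dx,\qquad\widehat\cI(b,\ell)=\frac{\cI(b,\ell)}{\cI(0,0)} .
\]
Multiplying \eqref{eqV} by $V'$ and integrating, we find
\begin{equation}\label{omega}
\omega=1-(N-1)\cI(b,\ell)\,\delta+O(\delta^2).
\end{equation}
In particular $\cI$ is analytic in $(b,\ell,p,q)$. In the original variables, the action of the undamped arch is
\[
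I(\sigma)=2\int_0^{s(\sigma)}\sqrt{\sigma^2-2F(s)}\,ds=\sigma^2L\,\cI(b,\ell),\qquad\text{where }2F(s(\sigma))=\sigma^2 .
\]
Differentiation under the integral gives $I'(\sigma)=\sigma LX_0$, that is,
\begin{equation}\label{dlogI}
\frac{\sigma I'(\sigma)}{I(\sigma)}=\frac{X_0}{\cI}.
\end{equation}
For the pure power, this reads $X_0(0,0)=\frac{q+3}{q+1}\cI(0,0)$.

To each zero we attach the number
\begin{equation}\label{defcJ}
\cJ=r^{N-1}\sigma^{\frac{q+3}{q+1}}\,\widehat\cI(b,\ell)=\frac{r^{N-1}I(\sigma)}{\cI(0,0)} .
\end{equation}
By \eqref{param} and \eqref{step}, the new parameters $(\delta_+,b_+,\ell_+)$ and the ratio $\Psi=\cJ_+/\cJ$ are analytic functions of $(\delta,b,\ell,p,q)$. By \eqref{omega} and \eqref{dlogI},
\begin{equation}\label{Psi}
\log\Psi=(N-1)X_0\,\delta-\frac{X_0}{\cI}(N-1)\cI\,\delta+O(\delta^2)=O(\delta^2).
\end{equation}
The computation is made for $b>0$. By analyticity, \eqref{Psi} also holds locally uniformly near $b=0$, and for nearby complex parameters. Below, a subscript $j$ refers to the $j$-th zero.

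\begin{proposition}\label{propJ}
There is a positive function $\Pi$ on the set
\[
\{(\delta,b,p,q):\ \delta>0,\ b\ge0,\ 0<q<p\le p_*\},
\]
which extends holomorphically to a neighbourhood of each point of this set, with the following property. If $\la=0$ and $u$ starts from a simple zero with data \eqref{param}, then
\begin{equation}\label{JPi}
\lim_{j\to\infty}\cJ_j=\lim_{j\to\infty}r_j^{N-1}\sigma_j^{\frac{q+3}{q+1}}=r^{N-1}\sigma^{\frac{q+3}{q+1}}\,\Pi(\delta,b,p,q).
\end{equation}
Moreover $\sigma_j\to0$ and $1/\delta_j\sim c_qj$, where $c_q>0$ depends only on $N$ and $q$.
\end{proposition}

\begin{proof}
Here $\ell=0$, and the orbit $(\delta_j,b_j)$ is determined by its initial point. Every initial point with $b>0$ comes from a solution of \eqref{ode}. Those with $b=0$ come from the equation without the term $|u|^{p-1}u$.

\medskip\noindent{\bf Step 1:} We prove that $(\delta_j,b_j)\to(0,0)$.

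The slopes $\sigma_j$ decrease. Suppose that their limit is positive. Then $\delta_j\to0$, because $r_j\to\infty$. Since $r_{j+1}/r_j\le1+C\delta_j$, we have $\sum\delta_j=\infty$. But $\sigma_{j+1}\le(1-c\delta_j)\sigma_j$ for large $j$ by \eqref{omega}, a contradiction. Hence $\sigma_j\to0$ and $b_j\to0$. By Lemma \ref{lemosc} and $q<p_*$,
\[
\delta_j^{-N}=r_j^N\sigma_j^2\cdot\sigma_j^{\frac{N(q-1)}{q+1}-2}\to\infty .
\]

\noindent{\bf Step 2:} We construct an invariant complex region.

Put $y=1/\delta$. From \eqref{step},
\[
y_+=y(1+\delta X)\,\omega^{\frac{q-1}{q+1}}=y+\Xi,\qquad b_+=b\,\omega^{\frac{2(p-q)}{q+1}}=b\,e^{-\delta\Upsilon},
\]
where $\Xi$ and $\Upsilon$ are analytic in $(\delta,b,p,q)$ near $\delta=b=0$. At $\delta=b=0$ their values are
\[
\Xi=c_q:=\frac{N+2-(N-2)q}{q+1}\,\cI(0,0)>0,\qquad\Upsilon=\frac{2(N-1)(p-q)}{q+1}\,\cI(0,0)>0 .
\]
Choose $\ep>0$ so small that
\[
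|\arg\Xi|<\pi/4,\qquad|\arg\Upsilon|<\pi/4,\qquad\re\Xi\ge c
\]
for complex $|\delta|,|b|<\ep$ and complex exponents within $\ep$ of the given ones. Then the region
\[
\mathcal D=\{\re y>1/\ep,\ |\arg y|<\pi/4,\ |b|<\ep\}
\]
is mapped into itself, and $\re y$ grows by at least $c$ at each step. By \eqref{Psi}, the product of the values of $\Psi$ along the orbit converges uniformly on $\mathcal D$ to a holomorphic function without zeros.

By Step 1 and Lemma \ref{lemanalytic}, finitely many steps map a complex neighbourhood of any given initial point holomorphically into $\mathcal D$. Thus $\Pi=\widehat\cI(b,0)\prod_j\Psi(\delta_j,b_j,0,p,q)$ has the stated properties. Finally, $y_{j+1}-y_j\to c_q$ along a real orbit.
\end{proof}

In particular, \eqref{defJ} is defined for $0<q<p\le p_*$, and it can be computed from any zero by \eqref{JPi}. We record a consequence of scaling. If $\la=0$ and $u(r)=\ep\,v(\ep^{(q-1)/2}r)$, then
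\begin{equation}\label{eqsmall}
v''+\frac{N-1}rv'+|v|^{q-1}v+\ep^{p-q}|v|^{p-1}v=0 .
\end{equation}
Suppose that, as $\ep\to0$, the position and the absolute slope of some zero of $v$ have positive finite limits. At the corresponding zero of $u$, $\delta$ has a positive limit and $b\to0$. So \eqref{JPi} gives
\begin{equation}\label{Jsmall}
\lim_{j\to\infty}\cJ_j=O\big(\ep^{(N+2-(N-2)q)/2}\big)\to0\qquad\text{as }\ep\to0 .
\end{equation}

\begin{lemma}\label{lemnonconst}
Let $0<q<p\le p_*$. The function $J_{p,q}(\alpha)$ is real analytic in $\alpha$, continuous in $p$, and tends to $0$ as $\alpha\to0$. In particular, it is not constant on any interval of heights.
\end{lemma}

\begin{proof}
Near $r=0$ the solution is positive, and its integral equation shows that it depends analytically on $\alpha$, on the exponents and on the coefficients. As in Lemma \ref{lemanalytic}, so do the position and the slope of its first zero. Proposition \ref{propJ} gives the regularity. For the limit, take $\ep=\alpha$ in \eqref{eqsmall}, and use Lemma \ref{lemosc} for the pure power together with \eqref{Jsmall}. Since $J_{p,q}>0$, the last assertion follows from analyticity.
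\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcount}]
Write $J=J_{p,q}(\alpha)$ and $m_j=L_j^{2\kappa}$. Since $q>1$ and $\sigma_j$ decreases, $m_j$ and $\ell_j$ increase while $b_j$ decreases. Definitions \eqref{param} and \eqref{defcJ} give
\begin{equation}\label{deltam}
\ell_j^\kappa=\la^\kappa m_j,\qquad\delta_j=\frac1{m_j}\Big(\frac{\widehat\cI(b_j,\ell_j)}{\cJ_j}\Big)^{\frac1{N-1}} .
\end{equation}
Fix a large number $\bar\ell$.

\medskip\noindent{\bf Step 1:} We count the zeros with $\ell_j\le\bar\ell$. In this step constants may depend on $\bar\ell$.

If $b_j\le1$, $\ell_j\le\bar\ell$ and $\delta_j$ is small, the next zero exists by Lemma \ref{lemanalytic} and compactness. By \eqref{omega} and \eqref{deltam},
\begin{equation}\label{incr}
m_{j+1}-m_j=\Theta(b_j,\ell_j)\,\cJ_j^{-\frac1{N-1}}\big(1+O(\delta_j)\big),\qquad\Theta:=\frac{2\kappa(N-1)(q-1)}{q+1}\,\cI\,\widehat\cI^{\frac1{N-1}}>0 .
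\end{equation}
Let $\eta>0$ be small. By Proposition \ref{propJ} and continuous dependence on $\la$, there is a fixed index $j_0$ such that, for all small $\la$,
\[
b_{j_0}<\eta,\qquad m_{j_0}>1/\eta,\qquad|\log(\cJ_{j_0}/J)|<\eta .
\]
As long as $\ell_j\le\bar\ell$ and $J/2\le\cJ_j\le2J$, formulas \eqref{deltam} and \eqref{incr} give
\[
\delta_j\le C/m_j\le C\eta,\qquad c\le m_{j+1}-m_j\le C .
\]
The sum of $\delta_j^2$ over these indices $j\ge j_0$ is therefore at most $C\eta$. By \eqref{Psi} and induction, $\cJ_j=J(1+O(\eta))$ up to and including the first index $j_1$ with $\ell_{j_1}>\bar\ell$, and this index exists. Hence
\[
\la^\kappa=J^{\frac1{N-1}}\,\frac{\ell_{j+1}^\kappa-\ell_j^\kappa}{\Theta(0,\ell_j)}\,\big(1+O(\eta)\big),\qquad j_0\le j<j_1 .
\]
The sum over $j$ is a Riemann sum in the variable $\ell^\kappa$ with mesh $O(\la^\kappa)$, and $\ell_{j_0}\to0$ with $\la$. Letting first $\la\to0$ and then $\eta\to0$, we obtain
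\begin{equation}\label{bulk}
\lim_{\la\to0}\la^\kappa j_1=K(\bar\ell)\,J^{\frac1{N-1}},\qquad K(\bar\ell):=\int_0^{\bar\ell}\frac{\kappa\ell^{\kappa-1}}{\Theta(0,\ell)}\,d\ell .
\end{equation}
The function $K$ is increasing and depends only on $N$ and $q$.

\medskip\noindent{\bf Step 2:} We bound the number of remaining zeros. In this step constants do not depend on $\bar\ell$, and $\la$ is small in terms of $\bar\ell$.

Pass to \eqref{eqv} and put $\rho_0=\sqrt\la\,r_{j_1}=\sqrt{\ell_{j_1}}/\delta_{j_1}$. By Step 1, $\rho_0\ge R_0$. The action satisfies $I(\sigma)\ge c\la^{\frac{q+3}{2(q-1)}}$ for all $\sigma>0$, as one sees by integrating only over $0<s<\la^{1/(q-1)}$. Since $\cJ_{j_1}\le2J$, we get $\rho_0\le C\la^{-\kappa}$.

Let $\rho_0<\rho_1<\dots<\rho_n$ be consecutive zeros of $v$, and let $e_i=E(\rho_i)$. Then
\[
e_0=\tfrac12\,\ell_{j_1}^{-\frac{q+1}{q-1}}\le1/\bar\ell .
\]
For $0\le i\le n-2$, the two inequalities in \eqref{far} give
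\[
1-\frac{\rho_i}{\rho_{i+1}}\le\frac C{\rho_{i+1}\sqrt{e_{i+1}}}\le C\,\frac{e_{i+1}-e_{i+2}}{\sqrt{e_{i+1}}}\le C\big(\sqrt{e_{i+1}}-\sqrt{e_{i+2}}\big).
\]
Thus $\rho_0/\rho_{n-1}\ge1-C\sqrt{e_0}\ge1/2$ if $\bar\ell$ is large. Using \eqref{far} again, we get $e_0\ge cn/\rho_0$. Consequently
\[
0\le Z(\alpha,\la)-j_1\le C\la^{-\kappa}/\bar\ell .
\]
Together with \eqref{bulk}, this shows that every limit point of $\la^\kappa Z(\alpha,\la)$ lies between $K(\bar\ell)J^{1/(N-1)}$ and $K(\bar\ell)J^{1/(N-1)}+C/\bar\ell$. Since this holds for every large $\bar\ell$, the number $K_0=K(\infty)$ is finite and the theorem follows.
\end{proof}

\section{A single bubble with complex parameters}\label{secbubble}

In this section and the next, $p=p_*$ and $\la=0$. Set
\[
a=\frac{N-2}2,\qquad r=ae^{t/a},\qquad u(r)=e^{-t}U(t),\qquad\theta=p-q .
\]
Equation \eqref{ode} becomes
\begin{equation}\label{EF}
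U''=U-|U|^{p-1}U-e^{\theta t}|U|^{q-1}U .
\end{equation}
Its energy
\[
H=U'^2-U^2+\frac2{p+1}|U|^{p+1}+\frac2{q+1}e^{\theta t}|U|^{q+1}
\]
satisfies
\begin{equation}\label{Hprime}
H'=\frac{2\theta}{q+1}\,e^{\theta t}|U|^{q+1}.
\end{equation}
The solution $u(\cdot;\alpha)$ corresponds to $U\sim\alpha e^t$ at $-\infty$, and it has $H(-\infty)=0$. Let $U_*$ be the even positive decaying solution of $U''=U-U^p$. Then $U_*(0)>1$, $U_*''(0)<0$, and $U_*(x)\sim c_*e^x$ as $x\to-\infty$ for some $c_*>0$. We say that a zero of $U$ has \emph{depth} $\La$ if $|U'|=2c_*e^{-\La}$ there.

Fix a compact interval $[\theta_0,\theta_1]\subset(0,\frac{p+1}2)$. The upper restriction means that $q>q_*/2$, and it permits $\theta=1$. Let $\cO$ be a thin complex neighbourhood of this interval, and let
\[
S_R=\{\La\in\mathbb C:\ \re\La>R,\ |\arg\La|<\pi/4\}.
\]
All estimates below are uniform in $\theta\in\cO$.

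Starting from a zero of depth $\La$ at time $t$, we follow $|U|$ forwards (sign $+$) or backwards (sign $-$). Writing the time as $t\pm(\La+x)$, we get
\begin{equation}\label{half}
U''=U-U^p-\beta e^{\pm\theta x}U^q,\qquad U(-\La)=0,\quad U'(-\La)=2c_*e^{-\La},
\end{equation}
with $\beta=e^{\theta(t\pm\La)}$. For the sign $+$ we also allow $\La=\infty$, which means that $U\sim c_*e^x$ at $-\infty$. We look for a critical point $\xi_\pm$ of $U$ near $0$, with $U>0$ on $(-\La,\xi_\pm]$, and we put
\[
P_\pm=\frac{2\theta}{q+1}\int_{-\La}^{\xi_\pm}e^{\pm\theta x}U^{q+1}dx,\qquad P_\pm^0=\frac{2\theta}{q+1}\int_{-\infty}^0e^{\pm\theta x}U_*^{q+1}dx .
\]

\begin{lemma}\label{lemhalf}
Given $C_1>0$, there are $R,\ep>0$ such that the following holds for $\La\in S_R$ and $\theta\in\cO$.
\begin{itemize}
\item[(1)] The pair $(\xi_+,P_+)$ extends holomorphically in $(\La,\beta,\theta)$ for $|\beta|<\ep$, and in $(\beta,\theta)$ when $\La=\infty$. Moreover,
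\begin{align*}
(\xi_+,P_+)(\La,\beta)&=(\xi_+,P_+)(\infty,\beta)+O(e^{-c\re\La}),\\
(\xi_+,P_+)(\infty,\beta)&=(0,P_+^0)+O(|\beta|).
\end{align*}
\item[(2)] The pair $(\xi_-,P_-)$ extends holomorphically for $|\beta|<C_1e^{-2\re\La}$, and
\[
(\xi_-,P_-)(\La,\beta)=(0,P_-^0)+O(e^{-c\re\La}).
\]
\end{itemize}
For real parameters in these ranges the critical points exist, and $U(\xi_\pm)>1$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1:} We solve the equation on a complex segment.

Fix a large $x_0>0$, and let $\Gamma$ be the segment from $-\La$ to $-x_0$. We take $R$ so large that $|\arg(\La-x_0)|\le\pi/3$. On $\Gamma$ put
\[
\chi(x)=1-e^{-2(x+\La)},\qquad U=c_*e^x\chi W .
\]
Variation of constants turns \eqref{half} into
\begin{equation}\label{volt}
W(x)=1-\int_{-\La}^x\frac{1-e^{-2(x-y)}}{2\chi(x)}\Big[c_*^{p-1}e^{(p-1)y}\chi^pW^p+\beta c_*^{q-1}e^{(q-1\pm\theta)y}\chi^qW^q\Big]dy .
\end{equation}
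We use principal powers of $\chi$ and $W$, where $|W-1|\le1/2$. These powers are bounded, because $|\chi|\le2$, $\re\chi\ge0$ and $\re q>0$. In the sector $|\arg z|\le\pi/3$, the quantity $|1-e^{-2z}|$ is comparable to $\min\{1,|z|\}$. Since $|x-y|\le|x+\La|$, the kernel in \eqref{volt} is uniformly bounded.

For the sign $+$ we have $q-1+\theta=p-1$. For the sign $-$, note that $q+1-\theta=p+1-2\theta$ is positive on $[\theta_0,\theta_1]$. If $\cO$ is thin, it follows that on the sector $|\arg(-y)|\le\pi/3$, which contains $\Gamma$,
\begin{equation}\label{decay}
|e^{(q+1-\theta)y}|\le e^{-c|\re y|}\qquad\text{for some }c\in(0,2).
\end{equation}
Hence $|\beta e^{(q-1-\theta)y}|\le C_1e^{-c\re\La}$ on $\Gamma$. In both cases, therefore, the coefficients in the bracket have a small integral along $\Gamma$ when $x_0$ and $R$ are large. The right side of \eqref{volt} is then a contraction with constant $1/2$ on the ball $\|W-1\|_\infty\le1/2$ of $C(\Gamma)$. Parametrizing $\Gamma$ by $[0,1]$, we see that the Picard iterates, and hence $W$, are holomorphic in $(\La,\beta,\theta)$.

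\medskip\noindent{\bf Step 2:} We compare with $\La=\infty$.

For the sign $+$ and $\La=\infty$, put $\chi=1$ in \eqref{volt} and integrate along horizontal half-lines. The same contraction gives a bounded holomorphic solution $W_\infty$ on the half-plane $\re x<1-x_0$. It is holomorphic in $(\beta,\theta)$, and it corresponds to $U_*$ when $\beta=0$. By Cauchy's theorem, for $x\in\Gamma$ we may instead integrate along the ray that prolongs $\Gamma$.

Insert $W_\infty$ into the right side of \eqref{volt} with finite $\La$, and cut the ray at the midpoint of $\Gamma$. The far part contributes $O(e^{-c\re\La})$ to both equations. On the near part $\chi=1+O(e^{-c\re\La})$. The contraction property yields
\[
\sup_\Gamma|W-W_\infty|\le Ce^{-c\re\La}.
\]
For the sign $-$, the term containing $\beta$ is itself $O(e^{-c\re\La})$ after integration. So the same estimate holds with $W_\infty$ taken at $\beta=0$.

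The derivative $U'(-x_0)$ is given by the variation of constants formula with $\cosh$ in place of $\sinh$. The same splitting applies to this formula and, by \eqref{decay}, to $\int_\Gamma e^{\pm\theta x}U^{q+1}dx$. Thus this integral and the Cauchy data at $-x_0$ are holomorphic in the parameters, and they differ from their limiting values by $O(e^{-c\re\La})$.

\medskip\noindent{\bf Step 3:} We continue to the critical point.

Now $x_0$ is fixed. For small $\ep$ and large $R$, the Cauchy data at $-x_0$ are close to those of $U_*$. On a complex neighbourhood of $[-x_0,1]$ the function $U_*$ has no zeros, so there the solution depends holomorphically on these data and on $(\beta,\theta)$. Since $U_*''(0)\ne0$, the implicit function theorem gives $\xi_\pm$, and the stated estimates follow from Step 2. For real parameters the construction is real, $U$ is positive, and $U(\xi_\pm)$ is close to $U_*(0)>1$.
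\end{proof}

We now join two halves. It is convenient to prescribe the depths of both ends of an arch and to solve for its position.

\begin{proposition}\label{proparch}
For large $R$ there are functions $A(\La,\La')$ and $B(\La,\La')$, defined for $\theta\in\cO$ and
\begin{equation}\label{domain}
\La\in S_R,\qquad\La'\in S_R\cup\{\infty\},\qquad\re\La'>(1+\theta_0/2)\re\La,
\end{equation}
which are holomorphic in $\theta$ and in their finite arguments, and real for real data. For some holomorphic function $A_0(\theta)$, they satisfy
\begin{equation}\label{ABest}
|A-A_0|+|B-A_0|\le Ce^{-c\re\La},\qquad|A(\La,\La')-A(\La,\infty)|\le Ce^{-c\re\La'}.
\end{equation}
For real data and finite $\La'$, equation \eqref{EF} has an arch on $[t',t]$ whose zeros $t'$ and $t$ have depths $\La'$ and $\La$ respectively, where
\begin{equation}\label{times}
t=\La-\frac{2\La}\theta+A(\La,\La'),\qquad t'=-\La'-\frac{2\La}\theta+B(\La,\La').
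\end{equation}
For real data and $\La'=\infty$, the same formula for $t$ gives the first zero of the solution with height
\begin{equation}\label{height}
\alpha=c_*\exp\big(2\La/\theta-B(\La,\infty)\big),
\end{equation}
and this zero has depth $\La$.
\end{proposition}

\begin{proof}
With the ansatz \eqref{times}, the backward half from $t$ has $\beta=e^{-2\La+\theta A}$, and the forward half from $t'$ has $\beta'=e^{-2\La+\theta B}$. We require their critical points to occur at the same time and with the same value of $H$. By \eqref{Hprime}, these conditions read
\begin{equation}\label{match}
A-B=\xi_++\xi_-,\qquad e^{\theta A}P_-+e^{\theta B}P_+=4c_*^2\big(1-e^{-2(\La'-\La)}\big),
\end{equation}
where $(\xi_-,P_-)$ is evaluated at $(\La,\beta)$ and $(\xi_+,P_+)$ at $(\La',\beta')$.

Define $A_0$ by $e^{\theta A_0}(P_-^0+P_+^0)=4c_*^2$, with $A_0$ real for real $\theta$. The limiting system
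\[
A-B=0,\qquad e^{\theta A}P_-^0+e^{\theta B}P_+^0=4c_*^2
\]
has the solution $(A_0,A_0)$, with Jacobian determinant $4c_*^2\theta\ne0$. On a fixed polydisc about this point, Lemma \ref{lemhalf} and \eqref{domain} show that \eqref{match} is a holomorphic perturbation of size $O(e^{-c\re\La})$. Replacing $\La'$ by $\infty$ changes this perturbation by $O(e^{-c\re\La'})$. Cauchy's estimate and the contraction principle give a holomorphic solution $(A,B)$ satisfying \eqref{ABest}.

At a fixed time, with $U'=0$, the energy $H$ is strictly increasing in $U>1$. For real data the two halves therefore have the same value at their common critical point, and they join to a solution. If $\La'=\infty$, the variable $x$ of the forward half is the time plus $2\La/\theta-B$, which gives \eqref{height}.
\end{proof}

\section{The invariant is not monotone at the critical exponent}\label{sectower}

This section proves Theorem \ref{thmosc}. Put
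\[
\gamma=1-\theta=q-q_*,
\]
so that $q_*<q<p_*$ corresponds to $0<\gamma<1$. A zero of $U$ at time $t$ with depth $\La$ corresponds to
\begin{equation}\label{rsigma}
r=ae^{t/a},\qquad r\sigma=(N-2)c_*e^{-t-\La}.
\end{equation}
Let $\mathbf J(t,\La,\gamma)$ be the limit \eqref{JPi} for the solution starting from this zero. By Proposition \ref{propJ}, $\mathbf J$ is real analytic on $\R\times\R\times(-q_*,1)$.

\subsection{Towers of bubbles}

Fix $\gamma_1\in(0,1)$, and apply Proposition \ref{proparch} with $[\theta_0,\theta_1]=[1-\gamma_1,1]$. For a small $\eta>0$ and $n\ge0$, set
\[
\Sigma_n=\Big\{\gamma\in\mathbb C:\ 0<|\gamma|<\gamma_1,\ |\arg\gamma|<\frac\eta{n+1}\Big\}.
\]

\begin{proposition}\label{proptower}
For every sufficiently large real $\La_0$ there are holomorphic functions $\tau_n$ on $\Sigma_n$, $n\ge0$, bounded uniformly in $n$, such that
\[
\tau_0=\La_0-2\La_0/\theta+A(\La_0,\infty)
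\]
and
\begin{equation}\label{rate}
|\tau_{n+1}(\gamma)-\tau_n(\gamma)|\le C\exp\big(-c|\gamma|^{-n-1}\big)\qquad\text{on }\Sigma_{n+1}.
\end{equation}
For real $\gamma\in(0,\gamma_1)$, the numbers $\tau_n(\gamma)$ are real, and there are heights $\alpha_n\to\infty$ with
\begin{equation}\label{Jn}
J_{p_*,q}(\alpha_n)=\mathbf J(\tau_n(\gamma),\La_0,\gamma).
\end{equation}
\end{proposition}

\begin{proof}
We construct a solution whose first $n+1$ zeros have depths $\La_n,\dots,\La_1,\La_0$, in this order, and we put $\La_{n+1}=\infty$. For $1\le j\le n$, the zero of depth $\La_j$ is the left end of the arch with data $(\La_{j-1},\La_j)$ and the right end of the arch with data $(\La_j,\La_{j+1})$. By \eqref{times}, its two positions agree exactly when
\begin{equation}\label{recur}
\gamma\La_j=\La_{j-1}+\frac\theta2\big[A(\La_j,\La_{j+1})-B(\La_{j-1},\La_j)\big].
\end{equation}
Write $\La_j=\gamma^{-j}z_j$. Then \eqref{recur} is equivalent to
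\begin{equation}\label{fixed}
z_j=\La_0+\frac\theta2\sum_{i=1}^j\gamma^{i-1}\big[A(\La_i,\La_{i+1})-B(\La_{i-1},\La_i)\big],\qquad1\le j\le n .
\end{equation}

Let $\gamma\in\Sigma_n$ and $|z_j-\La_0|\le2$ for all $j$. If $\La_0$ is large, then $|\arg\La_j|\le2\eta$ for $j\le n$. Recall that $1/\gamma_1>1+\theta_0$. We can thus choose first $\eta$ small and then $\La_0$ large, independently of $n$ and $\gamma$, so that $\theta\in\cO$, each pair $(\La_j,\La_{j+1})$ satisfies \eqref{domain}, and
\[
\re\La_j\ge\tfrac12|\gamma|^{-j}\La_0 .
\]
By \eqref{ABest}, the sums in \eqref{fixed} are bounded by $Ce^{-c\La_0}/(1-\gamma_1)$. Cauchy's estimate along complex lines now shows that the right side of \eqref{fixed} is a contraction of the polydisc $\max_j|z_j-\La_0|\le1$, with constant $1/2$ in the maximum norm. Its fixed point $z^{(n)}$ is holomorphic in $\gamma\in\Sigma_n$ and real for real $\gamma$. For $n\ge1$ define
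\[
\tau_n=\La_0-2\La_0/\theta+A\big(\La_0,\gamma^{-1}z_1^{(n)}\big).
\]
These functions are uniformly bounded.

For $n=0$, estimate \eqref{rate} is contained in \eqref{ABest}. Let $n\ge1$ and $\gamma\in\Sigma_{n+1}$. The first $n$ components of $z^{(n+1)}$ solve \eqref{fixed}, except that $A(\La_n,\infty)$ is replaced by $A(\La_n,\La_{n+1})$ in the last equation. By \eqref{ABest}, the error is at most $C\exp(-c|\gamma|^{-n-1})$. The contraction property gives the same bound for $z_1^{(n+1)}-z_1^{(n)}$. By Cauchy's estimate, the map $z\mapsto A(\La_0,\gamma^{-1}z)$ is uniformly Lipschitz on $|z-\La_0|\le1$. This proves \eqref{rate}.

For real $\gamma$ we join the arches with alternating signs. Positions and slopes agree at the common zeros, so we obtain the solution with height
\[
\alpha_n=c_*\exp\big(2\La_n/\theta-B(\La_n,\infty)\big).
\]
It has a zero of depth $\La_0$ at time $\tau_n$, which gives \eqref{Jn}. Finally $\alpha_n\to\infty$, since $\La_n\ge\gamma^{-n}(\La_0-1)$.
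\end{proof}

\subsection{Quasi-analytic continuation in the lower exponent}

By \eqref{rate}, $\tau_n$ converges on $(0,\gamma_1)$ to a function $\tau_\infty$. Define
\[
\Phi(\La_0,\gamma):=\mathbf J(\tau_\infty(\gamma),\La_0,\gamma).
\]
By \eqref{Jn}, for every large $\La_0$,
\begin{equation}\label{limitpoint}
\Phi(\La_0,\gamma)\ \text{ is a limit point of }J_{p_*,q}(\alpha)\text{ as }\alpha\to\infty .
\end{equation}

We use Denjoy's case of the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hormander}. \emph{Let $D$ be smooth on an open interval, and suppose that on each compact subinterval there is $C$ with}
\begin{equation}\label{denjoy}
|D^{(k)}|\le C^{k+1}\,k!\,\big(\log(k+2)\big)^k\qquad\text{for all }k\ge1 .
\end{equation}
\emph{If $D$ and all its derivatives vanish at one point, then $D\equiv0$.} The divergence condition of that theorem amounts here to $\sum_{k\ge2}(k\log k)^{-1}=\infty$. In particular, a function that satisfies \eqref{denjoy} and does not vanish identically has only isolated zeros.

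\begin{lemma}\label{lemquasi}
The function $\Phi(\La_0,\cdot)$ is smooth on $(0,\gamma_1)$ and satisfies \eqref{denjoy} on compact subintervals.
\end{lemma}

\begin{proof}
Let $\mathcal K\subset(0,\gamma_1)$ be a compact interval, and choose a compact interval $\mathcal T$ containing all the sets $\tau_n(\mathcal K)$. The function $\mathbf J(\cdot,\La_0,\cdot)$ is holomorphic, with bounded gradient, on a convex complex neighbourhood $\mathcal N$ of $\mathcal T\times\mathcal K$.

The functions $\tau_n$ are holomorphic and uniformly bounded within distance $c/(n+1)$ of $\mathcal K$. By Cauchy's estimate, there is $c'>0$ such that $(\tau_n(\gamma),\gamma)\in\mathcal N$ within distance $c'/(n+1)$ of $\mathcal K$. Hence $\Phi_n=\mathbf J(\tau_n,\La_0,\gamma)$ is holomorphic there. By \eqref{rate},
\[
|\Phi_{n+1}-\Phi_n|\le C\exp(-c\gamma_1^{-n})\qquad\text{within distance }c'/(n+2)\text{ of }\mathcal K .
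\]
Apply Cauchy's estimates to each term of $\Phi=\Phi_0+\sum_n(\Phi_{n+1}-\Phi_n)$. On $\mathcal K$ this gives
\[
|\partial_\gamma^k\Phi|\le C^{k+1}k!\sum_{n\ge0}(n+2)^k\exp(-c\gamma_1^{-n}).
\]
Put $x=\gamma_1^{-n}$. Since $\log x\le\log k+x/k$, we have
\[
n+2\le C\log(k+2)\Big(1+\frac{cx}{2k}\Big),\qquad\text{and so}\qquad(n+2)^k\le\big(C\log(k+2)\big)^ke^{cx/2}.
\]
The remaining series $\sum_n\exp(-c\gamma_1^{-n}/2)$ converges, and \eqref{denjoy} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmosc}(1)]
By \eqref{rate}, $\tau_\infty(\gamma)-\tau_0(\gamma)\to0$ as $\gamma\downarrow0$. The formula for $\tau_0$ is analytic at $\gamma=0$. There, by Proposition \ref{proparch}, it gives the first zero of the solution with $q=q_*$ and height
\[
\alpha(\La_0)=c_*\exp\big(2\La_0-B(\La_0,\infty)\big).
\]
Since $\mathbf J$ is continuous at $\gamma=0$,
\[
\lim_{\gamma\downarrow0}\Phi(\La_0,\gamma)=J_{p_*,q_*}(\alpha(\La_0)).
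\]
The function $\alpha(\La_0)$ is continuous and tends to $\infty$, so its range contains a half-line. By Lemma \ref{lemnonconst}, there are two admissible depths $\La_0$ and $\widetilde\La_0$ for which the above limits differ. The function
\[
D(\gamma)=\Phi(\La_0,\gamma)-\Phi(\widetilde\La_0,\gamma)
\]
therefore has no zero near $\gamma=0$. By Lemma \ref{lemquasi} and Denjoy's theorem, its zeros have no accumulation point in $[0,\gamma_1)$. By \eqref{limitpoint}, $q_*+\gamma\notin\cE_N$ whenever $D(\gamma)\ne0$. As $\gamma_1<1$ was arbitrary, $\cE_N$ has no accumulation point in $[q_*,p_*)$.
\end{proof}

\subsection{The range without towers}

\begin{proof}[Proof of Theorem \ref{thmosc}(2)]
Now $1\le\theta<\frac{p+1}2$. Write $J=J_{p_*,q}$. Apply Proposition \ref{proparch} with $\La'=\infty$, and let $\La\to\infty$, so that the height $\alpha$ in \eqref{height} tends to $\infty$. By \eqref{times} and \eqref{rsigma}, the first zero $r$ and its slope $\sigma$ satisfy
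\[
\ep:=\frac{r\sigma}{N-2}=c_*e^{(2/\theta-2)\La-A},\qquad r^2\ep^{q-1}\le Ce^{-(q+1-\theta)\La}\to0 .
\]
Rescale $-u$ as in \eqref{eqsmall} with this $\ep$, and let $g_\ep$ be the nonlinearity in that equation. The first zero becomes $\rho=\ep^{(q-1)/2}r\to0$, and $\rho v'(\rho)=N-2$. Thus, for $s\ge\rho$,
\[
v(s)=1-\Big(\frac\rho s\Big)^{N-2}-\frac1{N-2}\int_\rho^sy\Big(1-\Big(\frac ys\Big)^{N-2}\Big)g_\ep(v(y))\,dy .
\]
The number $\ep$ has a limit $\ep_\infty$, which is zero if $\theta>1$ and positive if $\theta=1$. Since $q>1$, Gronwall's inequality shows that $v$ converges in $C^1_{loc}(0,\infty)$ to the regular solution of \eqref{eqsmall} with $\ep=\ep_\infty$ and height $1$. That solution has a simple zero by Lemma \ref{lemosc}, and we compute $J(\alpha)$ from the nearby zero of $v$.

If $\theta>1$, then $J(\alpha)\to0$ by \eqref{Jsmall}. If $\theta=1$, then $J(\alpha)\to J(\ep_\infty)$ by \eqref{JPi}. Since $J$ is positive and is not constant on any interval, it cannot be nondecreasing in either case. So there are $\alpha_2<\alpha_3$ with $J(\alpha_2)>J(\alpha_3)$. By Lemma \ref{lemnonconst}, any sufficiently small $\alpha_1$ completes the triple.
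\end{proof}

\section{The nonuniqueness of nodal solutions: the whole space case}\label{secwhole}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $\cE_N$ be the set in Theorem \ref{thmosc}. In case (1), fix $J_-$ and $J_+$ with
\[
\liminf_{\alpha\to\infty}J_{p_*,q}(\alpha)<J_-<J_+<\limsup_{\alpha\to\infty}J_{p_*,q}(\alpha).
\]
For any $M$ there are heights $\alpha_1<\alpha_2<\dots<\alpha_{M+1}$ such that, for $p=p_*$,
\begin{equation}\label{alternate}
J_{p,q}(\alpha_i)<J_-\quad\text{for odd }i,\qquad J_{p,q}(\alpha_i)>J_+\quad\text{for even }i .
\end{equation}
In case (2), Theorem \ref{thmosc}(2) gives \eqref{alternate} with $M=2$ and suitable $0<J_-<J_+$. In both cases $J_\pm$ depend only on $N$ and $q$. By Lemma \ref{lemnonconst}, there is $p_0\in(q,p_*)$ such that \eqref{alternate} holds for every $p\in(p_0,p_*]$.

Fix such a $p$, and set $K_1=K_0J_-^{1/(N-1)}$ and $K_2=K_0J_+^{1/(N-1)}$. By Theorem \ref{thmcount}, for all small $\la>0$,
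\[
Z(\alpha_i,\la)<K_1\la^{-\kappa}\quad\text{for odd }i,\qquad Z(\alpha_i,\la)>K_2\la^{-\kappa}\quad\text{for even }i .
\]
Let $K_1\la^{-\kappa}\le k\le K_2\la^{-\kappa}$. Lemma \ref{lemshoot} gives a $k$-node bound state with height in $[\alpha_i,\alpha_{i+1}]$ for each $i=1,\dots,M$. None of these heights is an endpoint, because $Z(\alpha_i,\la)\ne k$ for all $i$. Hence the $M$ bound states are distinct.
\end{proof}

\section{The nonuniqueness of nodal solutions: the ball case}\label{secball}

\begin{proof}[Proof of Theorem \ref{thmball}]
Take $\la=0$. The function $u(\cdot;\alpha)$ solves \eqref{ball} with exactly $k$ interior zeros if and only if $r_{k+1}(\alpha)=R$. Since zeros are simple, $r_{k+1}$ is continuous in $\alpha$. By Proposition \ref{propJ} and the second formula in \eqref{deltam}, for each fixed $\alpha$,
\[
\frac1{\delta_k}\sim c_qk,\qquad L_k^{2\kappa}\sim c_qk\,J_{p,q}(\alpha)^{-\frac1{N-1}}\qquad\text{as }k\to\infty .
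\]
As $r_k=L_k/\delta_k$, we obtain
\[
\lim_{k\to\infty}\frac{r_{k+1}(\alpha)}{k^{1+\frac1{2\kappa}}}=\varphi\big(J_{p,q}(\alpha)\big),\qquad\varphi(J):=c_q^{1+\frac1{2\kappa}}J^{-\frac1{2\kappa(N-1)}} .
\]
Use the heights in \eqref{alternate}, and set $K_3=\varphi(J_+)$ and $K_4=\varphi(J_-)$. For large $k$ and $R$ in the stated interval, $r_{k+1}(\alpha_i)>R$ for odd $i$ and $r_{k+1}(\alpha_i)<R$ for even $i$. The intermediate value theorem gives a solution with height in each of the $M$ intervals $(\alpha_i,\alpha_{i+1})$.
\end{proof}

\end{document}
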